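\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\newcommand{\sh}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}

\title{The Second Term in Kalai's Bound for Tight Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge3$, and let $T$ be an $r$-uniform tight tree with $t$ edges that is not a sunflower. Kalai's bound $\ex(n,T)\le\frac{t-1}{r}\binom n{r-1}$ is attained exactly when a Steiner system $S(r-1,t+r-2,n)$ exists. For every other large $n$, we determine the order of magnitude of the difference between the two sides. It is $\Theta(n^i)$ or $\Theta(n^{i-1})$, where $i$ is the highest level at which divisibility fails. The second case occurs only when the colour classes of $T$ have equal size, and then packings of cliques are not extremal.

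The upper bounds come from a stability form of the shadow bound $|H|\le\frac{t-1}r|\sh H|$, which determines its slack up to a constant factor for every $T$-free hypergraph $H$.
\end{abstract}

\section{AI Declaration Statement}
This paper and its proofs were produced by an AI system, and have not been checked by a human referee or a proof assistant. The argument starts from the permutation method of GPT-6 Astra~\cite{Epoch,MV}. Other borrowed ideas are credited where they are used.

\section{Introduction}

We identify an $r$-graph $H$ with its set of edges. The \emph{faces} of $H$ are the $(r-1)$-subsets of its edges, and they form the shadow $\sh H$. An $r$-graph $T$ is a \emph{tight tree} if it has a \emph{tight ordering}: each edge after the first consists of a new vertex and a face of an earlier edge. It is a \emph{sunflower} if some face lies in every edge. Throughout, $T$ has $t$ edges, $b=t+r-2$, and $\ex(n,T)$ is the largest size of a $T$-free $r$-graph on $n$ vertices.

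Mubayi and Verstra\"ete~\cite{MV} presented a proof, found by GPT-6 Astra, that every $T$-free $r$-graph $H$ on $n$ vertices satisfies
\begin{equation}\label{eq:kalai}
|H|\le\frac{t-1}r|\sh H|\le\frac{t-1}r\binom n{r-1}.
\end{equation}
This was conjectured by Kalai (see~\cite{FF}), and for $r=2$ by Erd\H os and S\'os. Frankl and F\"uredi~\cite{FF} had proved it for \emph{star-shaped} trees, in which one edge shares a face with every other edge.

Equality holds if we place a complete $r$-graph on each block of a Steiner system $S(r-1,b,n)$. Frederickson~\cite[Theorem 1.4]{Fred} showed that there are no other examples unless $T$ is a sunflower. This confirmed a claim reported in~\cite{MV}, and extended the graph case due to Riordan and Scott~\cite{RS}. Above the bound, Kuang, Mubayi and Wang~\cite{KMW} found the sharp lower bound on the number of copies of $T$.

For most $n$ the Steiner system does not exist. Say that \emph{level $i$ fails}, where $0\le i\le r-2$, if
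\[
\binom{b-i}{r-1-i}\nmid\binom{n-i}{r-1-i}.
\]
By Keevash's theorem~\cite{Keevash}, the system exists for large $n$ exactly when no level fails. When some level fails, Frederickson's theorem shows that $\ex(n,T)$ falls short of~\eqref{eq:kalai}, and the packings of Glock, K\"uhn, Lo and Osthus~\cite[Theorem 1.2]{GKLO} show that it does so by $O(n^{r-2})$. We find the order of this deficit.

\subsection{Main Theorem}

Up to renaming the colours, $T$ has a unique colouring with colours $1,\dots,r$ in which every edge receives all the colours. Let the classes have sizes $t_1+1,\dots,t_r+1$, so that $\sum t_i=t-1$. Call $T$ \emph{balanced} if every $t_i$ equals $s=(t-1)/r$. For example, a tight path is balanced exactly when $r\mid t-1$. For balanced $T$ put
\[
\kappa_i=\gcd\left\{\binom{js+r-1-i}{r-1-i}: r-i\le j\le r\right\}.
\]

\begin{theorem}\label{thm:main}
Let $r\ge3$, and let $T$ be a tight $r$-tree with $t$ edges that is not a sunflower. Let $n$ be large, suppose that some level fails, and let $i$ be the largest such level. Then
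\[
\frac{t-1}r\binom n{r-1}-\ex(n,T)=
\begin{cases}
\Theta(n^{i-1})&\text{if $T$ is balanced and }\kappa_i\mid\binom{n-i}{r-1-i},\\[2pt]
\Theta(n^{i})&\text{otherwise.}
\end{cases}
\]
The implied constants depend only on $T$.
\end{theorem}

Since $\kappa_0=\binom b{r-1}$, the first case requires $i\ge1$. Also $\kappa_{r-2}=1$. So whenever $t\nmid n-r+2$, the deficit is $\Theta(n^{r-2})$ for unbalanced trees and $\Theta(n^{r-3})$ for balanced trees. In particular, a balanced tight $3$-tree has $\ex(n,T)=\frac{t-1}3\binom n2-O(1)$ for \emph{all} $n$. At intermediate levels the condition on $\kappa_i$ can matter: $\kappa_1=7$ when $r=s=5$.

We do not determine the leading coefficient of the deficit, so the exact value of $\ex(n,T)$ remains open in general. For sunflowers the question is the classical packing problem for simple designs, which we do not treat.

\subsection{Stability}

For a face $F$ of $H$, write $N(F)=\{v:F+v\in H\}$, $d(F)=|N(F)|$ and $N[F]=F\cup N(F)$. Call $F$ \emph{heavy} if $d(F)\ge t$, and \emph{light} otherwise. Join two edges of $H$ when they share a light face, and call the resulting components \emph{cells}. A cell is \emph{perfect} if there are a set $K$ and an integer $1\le j\le r$ such that
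\begin{enumerate}[label=(\roman*),nosep]
\item every edge of the cell has exactly $j$ light faces;
\item each of these faces has $N[F]=K$ and $d(F)=j(t-1)/r$;
\item $j=r$, or $T$ is balanced.
\end{enumerate}
A perfect cell with $j=r$ is a complete $r$-graph on $b$ vertices that shares no face with the rest of $H$. We call it a \emph{block}. Let $\sigma(H)$ be the number of heavy faces plus the number of edges outside perfect cells.

\begin{theorem}\label{thm:stab}
Let $r\ge2$, and let $T$ be a tight $r$-tree with $t$ edges that is not a sunflower. There is $c=c(T)>0$ such that every $T$-free $r$-graph $H$ satisfies
\[
\frac{t-1}r|\sh H|-(t-1)\sigma(H)\ \le\ |H|\ \le\ \frac{t-1}r|\sh H|-c\,\sigma(H).
\]
\end{theorem}

The case $\sigma(H)=0$ gives back Frederickson's characterization for these trees. For an unbalanced tree the only perfect cells are blocks. If $H$ has none, then $\sigma(H)\ge|H|\ge|\sh H|/r$, and the coefficient in~\eqref{eq:kalai} itself improves.

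\begin{corollary}\label{cor:gap}
If $T$ is neither balanced nor a sunflower, there is $c'>0$ such that every $T$-free $r$-graph $H$ without a block satisfies $|H|\le\left(\frac{t-1}r-c'\right)|\sh H|$.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:triples} gives the construction for balanced trees when $r=3$, which shows in a simple setting why they behave differently. Theorem~\ref{thm:stab} is proved in Section~\ref{sec:stab}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Implied constants depend only on $T$.

\section{The construction for triple systems}\label{sec:triples}

\begin{lemma}\label{lem:join}
Let $T$ be balanced, let $1\le j\le r$, and let $|B|=js+j-1$. An $r$-graph in which every edge has exactly $j$ vertices in $B$ is $T$-free.
\end{lemma}

\begin{proof}
Suppose that $T$ is embedded. Two edges of $T$ with a common face differ in two vertices of the same colour, and the images of these are both in $B$ or both outside $B$. By induction along a tight ordering, each colour class lies entirely inside or entirely outside $B$. Thus $B$ contains $j$ classes, which need $j(s+1)>|B|$ vertices.
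\end{proof}

The case $j=1$ is a familiar construction. Taking all edges with exactly one vertex in $B$ shows that Corollary~\ref{cor:gap} fails for every balanced tree.

Now let $r=3$, so that $b=3s+2$. As $2s+1$ is coprime to $b(b-1)$, there is $0\le q<b(b-1)$ with $n'=n-q(2s+1)\equiv1\pmod{b(b-1)}$. Partition the $n$ vertices into a set $V'$ of size $n'$ and sets $B_1,\dots,B_q$ of size $2s+1$. Place complete $3$-graphs on the blocks of an $S(2,b,n')$ on $V'$. For each $l$, add all triples with two vertices in $B_l$ and one in $V'$. These pieces have disjoint shadows, so a copy of $T$ would lie in one of them, and Lemma~\ref{lem:join} excludes this. The number of edges is
\[
s\binom{n'}2+q\binom{2s+1}2n'=s\binom n2-s\binom{n-n'}2=s\binom n2-O(1).
\]
By contrast, when $t\nmid n-1$, a packing of $b$-cliques misses a pair at every vertex.

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

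Fix a $T$-free $r$-graph $H$ on $V$, and put $\delta=(t-1)|\sh H|-r|H|$. We first turn the proof of~\eqref{eq:kalai} into an identity that writes $\delta$ as a sum of nonnegative terms. We then show that every departure from a perfect cell contributes to this sum.

\subsection{Definitions and notation}

Call an edge of $T$ \emph{inner} if at least two of its faces lie in other edges. Since $T$ is not a sunflower, it has an inner edge. Any edge can begin a tight ordering. (Remove the last edge and use induction. If that edge is to come first, put it before an ordering of the rest that starts with an edge sharing a face with it.) For each inner edge, fix one tight ordering that begins with it.

Choose an inner edge $g_0$ as the \emph{root}. For $g\ne g_0$, let $z_g$ be the new vertex of $g$. The \emph{type} $i(g)$ is the colour of $z_g$, and the \emph{parent} of $g$ is the first edge containing $g-z_g$. Exactly $t_i$ edges have type $i$. The children of $g_0$ are the edges sharing a face with it, and they have at least two types. No child of $g\ne g_0$ has type $i(g)$.

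A childless edge is a \emph{leaf}. An edge $g\ne g_0$ is a leaf exactly when $z_g$ has degree one, and $g_0$ has no vertex of degree one. So the number $\ell_i$ of leaves of type $i$ does not depend on the root. A \emph{twig} is a non-root edge that has children, all of which are leaves. For $J\subseteq[r]$ we write $t_J=\sum_{i\in J}t_i$, and similarly for other sequences.

Give the vertices of $H$ independent uniform arrival times $\xi_v\in[0,1]$. For an increasing family $\A\subseteq2^U$, where $U\subseteq V$, let $X_p=\{v\in U:\xi_v\le p\}$. Let $\theta(\A)$ be the least $p$ with $X_p\in\A$, with $\theta(\A)=1$ if $\A$ is empty. Put
\[
\tau(\A)=\E\,\theta(\A)=\int_0^1\Pr(X_p\notin\A)\,dp.
\]
For example, the sets with at least $q$ elements in a given $(d-1)$-set have $\tau=q/d$ for $q\le d$. The vertex arriving at time $\theta(\A)$, if there is one, is the \emph{pivot} of $\A$. Define $\A^{+v}=\{X\subseteq U-v:X+v\in\A\}$ and $\A^{-v}=\{X\subseteq U-v:X\in\A\}$. Almost surely, $v$ is the pivot exactly when $\theta(\A^{+v})<\xi_v<\theta(\A^{-v})$. This gives the standard formula
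\begin{equation}\label{eq:pivot}
\Pr(v\text{ is the pivot})=\tau(\A^{-v})-\tau(\A^{+v})=\int_0^1\Pr(X_p+v\in\A,\ X_p-v\notin\A)\,dp.
\end{equation}
Finally, let $\A\circ\B=\{X\cup Y:X\in\A,\ Y\in\B,\ X\cap Y=\varnothing\}$. The next lemma is the prefix inequality of~\cite[Lemma 4.3]{MV} in this notation. We prove it by reversing a prefix, as in~\cite{Fred}.

\begin{lemma}\label{lem:glue}
For increasing families $\A,\B\subseteq2^U$, we have $\tau(\A\circ\B)\le\tau(\A)+\tau(\B)$.
\end{lemma}

\begin{proof}
We may assume that $\A$ is nonempty. For an ordering $w$ of $U$, let $f_\A(w)$ be the length of its shortest prefix in $\A$, with value $|U|+1$ for an empty family. Then $\tau(\A)=\E f_\A/(|U|+1)$. Write $w=PQ$ with $|P|=f_\A(w)$, and let $w'$ be $Q$ followed by the reverse of $P$. Reading $w'$ backwards recovers $P$, so $w\mapsto w'$ is a bijection. Also $f_{\A\circ\B}(w)\le f_\A(w)+f_\B(w')$: either a prefix of $Q$ is in $\B$, or the right side is at least $|U|+1$. Now average over $w$.
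\end{proof}

\subsection{An identity for the slack}

Let $a=(a_1,\dots,a_r)$ be an ordered edge of $H$. Leaving position $i$ blank gives an \emph{ordered face of type $i$}, denoted $a^i$. If $F$ is an ordered face, then $F+y$ is obtained by filling the blank with $y$.

For $g\in T$, consider the subtree formed by $g$ and its descendants. Let $\A_g(a)$ consist of the sets $X\subseteq V\setminus a$ for which this subtree has an embedding that sends the vertex of colour $i$ in $g$ to $a_i$ for every $i$, and sends all other vertices into $X$. For $g\ne g_0$ and an ordered face $F$ of type $i(g)$, put
\[
\B_g(F)=\{X\subseteq V\setminus F: X-y\in\A_g(F+y)\text{ for some }y\in X\cap N(F)\}.
\]
Write $\B_g^\pm(a)=\B_g(a^i)^{\pm a_i}$, where $i=i(g)$. Then $\A_g(a)\subseteq\B^+_g(a)$. Moreover, $\A_g(a)$ is the $\circ$-product of the families $\B_h^-(a)$ over the children $h$ of $g$, because the branches at these children are disjoint outside $g$. Define
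\begin{align*}
\mu_g(a)&=\tau(\B_g^-(a))-\tau(\B_g^+(a)),&
\lambda_g(a)&=\tau(\A_g(a))-\tau(\B_g^+(a)),\\
\nu_g(F)&=1-\sum_{y\in N(F)}\mu_g(F+y),&
\gamma_g(a)&=\sum_{h\text{ child of }g}\tau(\B_h^-(a))-\tau(\A_g(a)).
\end{align*}
By~\eqref{eq:pivot}, $\mu_g(F+y)$ is the probability that $y$ is the pivot of $\B_g(F)$. Together with Lemma~\ref{lem:glue}, this shows that all four quantities are nonnegative. If $g$ is a leaf, then $\B_g(F)$ consists of the sets meeting $N(F)$, so
\begin{equation}\label{eq:leaf}
\mu_g(a)=\tau(\B_g^-(a))=1/d(a^{i(g)}).
\end{equation}
Put $\varepsilon(a)=\sum_{g\ne g_0}\lambda_g(a)+\sum_g\gamma_g(a)$.

\begin{lemma}\label{lem:identity}
Every ordered edge $a$ satisfies
\begin{equation}\label{eq:local}
\sum_{g\ne g_0}\mu_g(a)=1+\varepsilon(a).
\end{equation}
Moreover, with $F$ ranging over the ordered faces of type $i(g)$,
\begin{equation}\label{eq:global}
(r-1)!\,\delta=\sum_a\varepsilon(a)+\sum_{g\ne g_0}\sum_F\nu_g(F).
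\end{equation}
\end{lemma}

\begin{proof}
The definitions give
\[
\tau(\A_g(a))=\sum_{h\text{ child of }g}\bigl(\tau(\A_h(a))+\mu_h(a)-\lambda_h(a)\bigr)-\gamma_g(a).
\]
Sum this over $g$. Since $H$ is $T$-free, $\tau(\A_{g_0}(a))=1$, and~\eqref{eq:local} follows. Now sum~\eqref{eq:local} over the $r!|H|$ ordered edges, using $\sum_a\mu_g(a)=(r-1)!|\sh H|-\sum_F\nu_g(F)$.
\end{proof}

\subsection{Comparing two faces of an edge}

For distinct faces $F,F'$ of an edge, put
\[
\psi(F,F')=\frac{|N[F]\mathbin{\triangle} N[F']|}{(d(F)+d(F'))^2}.
\]
Let $\Psi$ be the sum of $\psi(F,F')$ over all such unordered pairs in $H$.

\begin{lemma}\label{lem:psi}
$\Psi\le2rt\,\delta$.
\end{lemma}

\begin{proof}
For faces $F,F'$ of an edge $e$, write $N=N(F)\setminus e$ and $N'=N(F')\setminus e$. Write $d=|N|+1$ and $d'=|N'|+1$, and name the faces so that $d\le d'$. Note that $N[F]\mathbin\triangle N[F']=N\mathbin\triangle N'$. Exactly $(r-2)!$ orderings of $e$ give $F$ and $F'$ two prescribed distinct types.

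\emph{Case 1: some edge $g$ has leaf children $h,h'$ of different types.} Let $a$ be an ordering of $e$ in which $F,F'$ have types $i(h),i(h')$. Put $\B=\B_h^-(a)$ and $\B'=\B_{h'}^-(a)$. Applying Lemma~\ref{lem:glue} to the other children gives
\[
\gamma_g(a)\ge\E\bigl[\theta(\B)+\theta(\B')-\theta(\B\circ\B')\bigr].
\]
We may assume that $u=|N\cup N'|\ge1$, since otherwise $\psi(F,F')=0$. Let $\zeta_1,\zeta_2$ be the first two arrival times in $N\cup N'$, with $\zeta_2=1$ if $u=1$. They have means $1/(u+1)$ and $2/(u+1)$, and are independent of which vertex arrives first. The expression in brackets equals $\zeta_1$ if that vertex is in $N\mathbin\triangle N'$, and equals $2\zeta_1-\zeta_2$ otherwise. Hence
\[
\gamma_g(a)\ge\frac{|N\mathbin\triangle N'|}{u(u+1)}\ge\psi(F,F').
\]
By~\eqref{eq:global}, $\Psi\le(r-1)\delta$.

\emph{Case 2: there is no such edge.} Then some child of the root is not a leaf, so there is a twig $g$. Its children, say $q$ of them, have a common type $i'\ne i(g)$. As the root has at least two children, some leaf $h_0$ is not a child of $g$.

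First suppose that $d'\le q$. Order $e$ so that $F'$ has type $i'$, and so that $F$ has type $i(h_0)$ if $i(h_0)\ne i'$ and type $i(g)$ otherwise. By~\eqref{eq:leaf} and~\eqref{eq:local},
\[
\varepsilon(a)\ge(q+1)/d'-1\ge1/d'\ge\psi(F,F').
\]
These pairs therefore contribute at most $(r-1)\delta$ to $\Psi$.

For the other pairs, fix an ordered face $F$ of type $i(g)$, and put
\[
L(F)=\nu_g(F)+\sum_{x\in N(F)}\lambda_g(F+x)=1+\sum_{x\in N(F)}\bigl(\tau(\A_g(F+x))-\tau(\B_g^-(F+x))\bigr).
\]
Call $x\in N(F)$ \emph{good} if the vertices arriving before $x$ form a member of $\A_g(F+x)$. Call $x$ \emph{late} if they form a member of $\B_g(F)$. These events have probabilities $1-\tau(\A_g(F+x))$ and $1-\tau(\B_g^-(F+x))$. Call $x$ \emph{covered} if it is the last vertex of $N(F)$ to arrive, or if the next vertex of $N(F)$ is late. The first vertex of $N(F)$ is never late, so there is exactly one more covered vertex than there are late vertices. Every good vertex is covered. Therefore
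\[
L(F)=\sum_{x\in N(F)}\Pr(x\text{ is covered and not good}).
\]

Let $e=F+x$, let $F'$ be its face of type $i'$, and suppose that $d'\ge d$ and $d'>q$. The family $\A_g(F+x)$ consists of the sets with at least $q$ vertices in $N'$. So $x$ is covered and not good if exactly $q-1$ vertices of $N'$ precede $x$, and the first vertex of $N\cup N'$ after $x$ lies in $N'\setminus N$. For each $v\in N'\setminus N$, this happens with $v$ as that first vertex with probability at least
\[
\frac1{d'}\cdot\frac{d'-q}{d'-1}\cdot\frac1{d+d'}\ge\frac1{q(d+d')^2}.
\]
As $|N'\setminus N|\ge|N\mathbin\triangle N'|/2$, the vertex $x$ contributes at least $\psi(F,F')/(2q)$ to $L(F)$. By~\eqref{eq:global}, $\sum_FL(F)\le(r-1)!\,\delta$. So the pairs with $d'>q$ contribute at most $2q(r-1)\delta$ to $\Psi$. Since $q<t$, the lemma follows.
\end{proof}

\subsection{Heavy faces}

Call a cell \emph{tame} if each of its edges has a light face, and all its light faces have the same set $N[F]=K$. Then $|K|\le b$, so the cell has at most $\binom br$ edges.

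\begin{lemma}\label{lem:tame}
There are $O(\delta)$ heavy faces, and all but $O(\delta)$ edges lie in tame cells.
\end{lemma}

\begin{proof}
Let $m$ be the number of heavy faces, and let $H'$ consist of the edges with no light face. Applying~\eqref{eq:kalai} to $H'$ gives $r|H'|\le(t-1)m$. If a heavy face $F$ and a light face $F'$ lie in one edge, then $d(F)-d(F')\ge d(F)/t$, so $\psi(F,F')\ge1/(4t\,d(F))$. Hence
\[
m=\sum_{F\text{ heavy}}\ \sum_{e\supset F}\frac1{d(F)}\le4t\Psi+\frac{r|H'|}t\le4t\Psi+\frac{t-1}t\,m.
\]
Thus $m\le4t^2\Psi=O(\delta)$, and $|H'|=O(\delta)$.

Call an edge \emph{irregular} if it is in $H'$, or has light faces $F,F'$ with $N[F]\ne N[F']$. Each edge of the second kind contributes at least $1/(4t^2)$ to $\Psi$, so there are $O(\delta)$ irregular edges. A cell that is not tame contains an irregular edge. From any edge of such a cell, take a shortest chain to an irregular edge in which consecutive edges share a light face. All edges of the chain before the last lie in a single set $N[F]$ of size at most $b$, so the chain has bounded length. Each edge shares a light face with fewer than $rt$ others, and the lemma follows.
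\end{proof}

Define the \emph{cost} of a cell by adding up the following terms, over all choices of the root:
\begin{itemize}[nosep]
\item $\varepsilon(a)$, for each ordering $a$ of an edge of the cell;
\item $\mu_g(a)$, for each such $a$ and each $g$ for which $a^{i(g)}$ is heavy;
\item $\nu_g(F)$, for each $g$ and each light ordered face $F$ of the cell of type $i(g)$.
\end{itemize}
For a given $g$, the terms $\mu_g$ at one ordered face sum to at most $1$. So by Lemmas~\ref{lem:identity} and~\ref{lem:tame}, the total cost of all cells is $O(\delta)$. Put $\eta=3^{-t-3}$, and call a tame cell \emph{cheap} if its cost is less than $\eta$. All but $O(\delta)$ edges lie in cheap cells.

In a cheap cell, let $d=|K|-r+1\le t-1$ be the common degree of the light faces. Suppose that some edge of the cell has at least $|I|$ light faces, where $I\subseteq[r]$. Order it so that its faces with types in $I$ are light. Then~\eqref{eq:leaf} and~\eqref{eq:local} give $\ell_I/d<1+\eta$, and so
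\begin{equation}\label{eq:leafbound}
\ell_I\le d.
\end{equation}
For an edge $e$, let $R(e)=\{w\in e:e-w\text{ is heavy}\}$. Call a cell \emph{coherent} if $R(e)$ is the same for all its edges.

\begin{lemma}\label{lem:coherent}
If $T$ is not star-shaped, then all but $O(\delta)$ cheap cells are coherent.
\end{lemma}

\begin{proof}
Since $T$ is not star-shaped, it has a twig for every root. Take a twig $g$ for some root. It is an inner edge, so we may also take a twig $g'$ for the root $g$. Let $q_i$ and $q_i'$ count the children of type $i$ of $g$ and $g'$ in these two rootings. The children counted by $q_i$ remain leaf children of $g$ in the second rooting. Hence $q_i+q_i'\le\ell_i$. Also $q_{i(g)}=q'_{i(g')}=0$.

For a heavy face $\Phi$, let $Z(\Phi)$ be the set of vertices that are the pivot of some family $\B_h(\Phi)$ with probability at least $\eta$. Here the root, the edge $h$ and the ordering of $\Phi$ are arbitrary. A family has at most one pivot, so $|Z(\Phi)|=O(1)$.

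Consider a cheap cell that is not coherent. It has a light face $F$, edges $e=F+z$ and $e'=F+z'$, and a vertex $w\in F$ such that $\Phi=e-w$ is heavy and $e'-w$ is light. We shall show that $z'\in Z(\Phi)$. The light face $e'-w=\Phi-z+z'$ determines the cell. So each heavy face accounts for $O(1)$ such cells, and Lemma~\ref{lem:tame} completes the proof.

Let $e$ have $j$ light faces, so that $1\le j\le r-1$. As $e'$ has at least two, \eqref{eq:leafbound} holds whenever $|I|\le\max(j,2)$. We claim that, after possibly exchanging the names of the two twigs, there is $J\subseteq[r]$ with
\begin{equation}\label{eq:J}
|J|=j,\qquad i(g)\notin J,\qquad 1\le q_J\le d-1.
\end{equation}
Choose $\alpha$ with $q_\alpha\ge1$. For any $\beta$ with $q'_\beta\ge1$, \eqref{eq:leafbound} gives $q_\alpha+q'_\beta\le d$. If $j=1$, take $J=\{\alpha\}$. If $j\ge2$ and we can choose $\beta\ne i(g)$, take any $j$-set $J\supseteq\{\alpha,\beta\}$ avoiding $i(g)$; then $q_J+1\le\ell_J\le d$. Otherwise all children of $g'$ have the same type $\beta$. In that case use $g'$, with any $j$-set containing $\beta$ and avoiding $i(g')$. This proves the claim.

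Let $a$ be an ordering of $e$ in which the light faces have the types in $J$ and $\Phi$ has type $i(g)$. Put $\K=\{X\subseteq V\setminus e:|X\cap K|\ge q_J\}$. Then $\A_g(a)\subseteq\K$ and $\tau(\K)=q_J/d$. By Lemma~\ref{lem:glue} and~\eqref{eq:leaf}, $\tau(\A_g(a))-\tau(\K)$ is at most the sum of $\mu_h(a)$ over the children $h$ of $g$ with $a^{i(h)}$ heavy. Also $\A_g(a)\subseteq\B_g^+(a)$, and the values of $\tau$ on these two families differ by $\lambda_g(a)$. These errors are part of the cost. So $\mathcal D=\K\mathbin\triangle\B_g^+(a)$ satisfies
\[
\int_0^1\Pr(X_p\in\mathcal D)\,dp<\eta.
\]
Let $1/3\le p\le2/3$. Since $z'\in K\setminus e$, \eqref{eq:J} shows that with probability at least $3^{-t}$ we have $X_p+z'\in\K$ and $X_p-z'\notin\K$. Each of $X_p+z'$ and $X_p-z'$ lies in $\mathcal D$ with probability at most $3\Pr(X_p\in\mathcal D)$. Independently, $w$ has arrived by time $p$ with probability at least $1/3$. By~\eqref{eq:pivot}, $z'$ is the pivot of $\B_g(\Phi)$ with probability at least $\frac13(3^{-t-1}-6\eta)=\eta$. Thus $z'\in Z(\Phi)$.
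\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:stab}}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Consider a cheap cell, which we assume to be coherent if $T$ is not star-shaped. Let $e$ be one of its edges, with $j$ light faces. We claim that
\begin{equation}\label{eq:tJ}
t_J=d\qquad\text{for every }J\subseteq[r]\text{ with }|J|=j.
\end{equation}
If $T$ is star-shaped, root it at an edge sharing a face with all the others. This edge is inner, and all other edges are leaves. Order $e$ so that its light faces have the types in $J$. Then~\eqref{eq:leaf} and~\eqref{eq:local} give $|t_J/d-1|<\eta$, so $t_J=d$.

Otherwise, put $R=R(e)$ and $B=K\setminus R$. Every light face has $N[F]=K$, so in any edge of the cell we may exchange a vertex of $B$ for any other vertex of $B$. Hence the cell is $\{R\cup Y:Y\subseteq B,\ |Y|=j\}$. Place $R$ in a fixed order in the positions outside $J$, and consider all ordered edges of the cell that extend this placement. Let $f=|B|!/(|B|-j+1)!$. There are $fd$ such ordered edges, and for each $i\in J$ they are exactly the extensions of $f$ light ordered faces of type $i$. Summing~\eqref{eq:local} over them shows that $|ft_J-fd|$ is at most the cost of the cell. Again $t_J=d$.

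By~\eqref{eq:tJ}, either $j=r$ or all the $t_i$ are equal. In both cases $d=j(t-1)/r$, so $j$ is the same for every edge, and the cell is perfect. Lemmas~\ref{lem:tame} and~\ref{lem:coherent} now give $\sigma(H)=O(\delta)$, which is the upper bound on $|H|$.

For the lower bound, double counting shows that a perfect cell has exactly $(t-1)/r$ times as many edges as light faces. At most $r\sigma(H)$ faces are not light faces of perfect cells. Hence $\delta\le(t-1)r\sigma(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $k=r-1$, $Q=b!$ and $D_l=\binom{b-l}{k-l}$. Note that $D_l\mid Q$. Let $i$ be the largest failing level. If $T$ is unbalanced, set $\kappa_i=D_i$. Then the first case of the theorem occurs exactly when $\kappa_i\mid\binom{n-i}{k-i}$.

\subsection{The upper bound on the Tur\'an number}

\begin{lemma}\label{lem:upper}
Let $H$ be a $T$-free $r$-graph on $n$ vertices, and put $\Delta=(t-1)\binom nk-r|H|$. Then $\Delta=\Omega(n^{i-1})$. If $\kappa_i\nmid\binom{n-i}{k-i}$, then $\Delta=\Omega(n^i)$.
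\end{lemma}

\begin{proof}
Call a $k$-set \emph{stray} if it is not a light face of a perfect cell. Since $\Delta=\delta+(t-1)(\binom nk-|\sh H|)$, Theorem~\ref{thm:stab} shows that there are $O(\Delta)$ stray sets.

A block containing an $i$-set $S$ has $D_i$ faces containing $S$. As level $i$ fails, every $i$-set lies in a $k$-set that is not a face of a block. Such a $k$-set is stray, or lies in an edge with a heavy face. So there are $O(n\Delta)$ of them, which gives the first bound.

Suppose that an $i$-set $S$ lies in no stray set. Take a perfect cell, with parameters $K$ and $j$, that has a light face $F\supseteq S$. For $z\in K\setminus F$, the $r-i$ faces of $F+z$ that contain $S$ are not stray, so they are light faces of the same cell. Hence $j\ge r-i$. Repeating this exchange shows that every $k$-set between $S$ and $K$ is a light face of the cell. There are $\binom{|K|-i}{k-i}$ such sets, where $|K|=j(t-1)/r+k$, and this number is a multiple of $\kappa_i$. Summing over the cells gives $\kappa_i\mid\binom{n-i}{k-i}$. If this fails, every $i$-set lies in a stray set, which gives the second bound.
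\end{proof}

\subsection{A packing lemma}

A \emph{$k$-vector} $z$ assigns an integer $z_F$ to each $k$-subset $F$ of a ground set. Its \emph{degrees} are $z(S)=\sum_{F\supseteq S}z_F$. We identify a $k$-graph with its indicator vector, and a \emph{$q$-clique} is the complete $k$-graph on a $q$-set. Call $z$ \emph{$q$-divisible} if $\binom{q-|S|}{k-|S|}\mid z(S)$ whenever $|S|\le k$. We use two known results, valid for all $q>k$.
\begin{enumerate}[label=(\Alph*)]
\item (Graver and Jurkat~\cite{GJ}, Wilson~\cite{Wilson}; see~\cite[Lemma 5.2]{Keevash}.) On a ground set of size at least $q+k$, every $q$-divisible $k$-vector is an integer combination of $q$-cliques.
\item (\cite[Theorem 1.4]{GKLO}; see also~\cite{Keevash}.) There is $c_0>0$ such that, for large $n$, every $q$-divisible $k$-graph on $n$ vertices with minimum $(k-1)$-degree at least $(1-c_0)n$ decomposes into edge-disjoint $q$-cliques.
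\end{enumerate}
A set $S$ is \emph{bad} for $z$ if $D_{|S|}\nmid z(S)$. Bad sets have size less than $k$. They do not change if we add a multiple of a $b$-clique to $z$, or add a multiple of $Q$ to an entry.

\begin{lemma}\label{lem:pack}
There is $\rho_0>0$ such that the following holds for large $n$. Let $G$ be a $k$-graph on $[n]$ with at most $N$ bad sets, in which every $(k-1)$-set lies in at most $\rho_0n$ non-edges. Then $G$ contains edge-disjoint $b$-cliques covering all but $O(N)$ edges.
\end{lemma}

\begin{proof}
Choose constants $1/M\ll\rho_0\ll\rho_1\ll\dots\ll\rho_{k-1}\ll1$, depending only on $b$ and $k$. Fix disjoint sets $A_0,\dots,A_{M-1}\subseteq[n]$ of size $b+k$, with union $A$. For $S\subseteq[n]\setminus A$, let $A(S)=A_x$, where $x$ is the sum of the elements of $S$ modulo $M$. Let $\mathcal D$ be the family of all subsets of bad sets, so $|\mathcal D|\le2^kN$.

Start with $z=-G$, and process the sets $S\subseteq[n]\setminus A$ with $|S|\le k$ in order of decreasing size. The entries $z_{S\cup Y}$ with $Y\subseteq A$ form a $(k-|S|)$-vector $y$ on $A$. Adding to $z$ the $b$-clique on $S\cup A'$, where $A'\subseteq A$, adds the clique on $A'$ to $y$. Every other entry that it changes has a proper subset of $S$ as its part outside $A$. There are two cases.
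\begin{itemize}
\item If $S\notin\mathcal D$, then no superset of $S$ is in $\mathcal D$, and the entries belonging to its proper supersets have already been made zero. So $y(Z)=z(S\cup Z)$ for $Z\subseteq A$, and $y$ is $(b-|S|)$-divisible. Use (A) to make $y=0$.
\item If $S\in\mathcal D$, then $|S|<k$. Cancel each entry $y_Y$ with $Y\cap A(S)=\varnothing$, using a clique on $Y$ together with $b-k$ vertices of $A(S)$. Afterwards every set in the support of $y$ meets $A(S)$.
\end{itemize}
Finally, reduce all entries modulo $Q$ into $[0,Q)$. Now $z$ is a multi-$k$-graph with $O(N)$ edges, and $G+z$ is $b$-divisible. If $Z$ is a $(k-1)$-set and $Z+v$ is an edge of $z$ with $v\notin A$, then $Z$ meets $A((Z\setminus A)+v)$. This confines $v$ to at most $k$ residue classes modulo $M$. Hence $z(Z)\le Q(|A|+kn/M+k)\le\rho_0n$.

Next we use a standard greedy argument to choose a $b$-set $K_e\supseteq e$ for each edge $e$ of $z$, counted with multiplicity. For $1\le l<k$, call an $l$-set \emph{full} if it lies in at least $\rho_ln^{k-l}$ of the $b$-sets chosen so far. We require that no subset of $K_e$, other than a subset of $e$, is one of the following: a full set, a non-edge of $G$, or a $k$-subset of an earlier $b$-set. Under this rule, every $l$-set with $0\le l<k$ lies in at most $2\rho_ln^{k-l}$ chosen sets. So a set $Z\subsetneq e$ of size $l'$ lies in at most $2^{b+1}(\rho_{l'}/\rho_l)n^{l-l'}$ full $l$-sets for each $l>l'$. It also lies in at most $2^{b+2}\rho_{l'}n^{k-l'}$ forbidden $k$-sets. By the choice of constants, a random $b$-set containing $e$ meets the requirement with positive probability.

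Let $L\subseteq G$ consist of the $k$-subsets of $K_e$ other than $e$, over all $e$. Then $L+z$ is a sum of $b$-cliques, so $G-L$ is $b$-divisible. Also $|L|=O(N)$, and $L$ has maximum $(k-1)$-degree at most $2b\rho_{k-1}n$. Apply (B) to $G-L$.
\end{proof}

\subsection{Correcting one level for balanced trees}

In this subsection $T$ is balanced and $\kappa_i\mid\binom{n-i}{k-i}$, so $i\ge1$. We use the pieces from Lemma~\ref{lem:join} to remove almost all bad $i$-sets. Put $h=k-i\ge1$, and let $W$ be a set of size $Q^2-1$.

\begin{lemma}\label{lem:vectors}
There are $h$-vectors $y_j$ on $W$, for $r-i\le j\le r-1$, such that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $y_j$ is an integer combination of $(js+h)$-cliques;
\item $D_{i+|Z|}\mid y_j(Z)$ whenever $1\le|Z|\le h$;
\item $\sum_jy_j(\varnothing)\equiv\binom{n-i}h\pmod{D_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be $(-1)^h$ times the complete $h$-graph on $W$. For $|Z|=l$ we have
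\[
y(Z)\equiv(-1)^h\binom{-1-l}{h-l}=(-1)^l\binom hl\pmod Q.
\]
Let $I$ be the ideal of integers $c$ such that $D_{i+l}\mid c\binom hl$ for $1\le l\le h$. We use the identity
\begin{equation}\label{eq:binom}
\binom xh\binom hl=\binom xl\binom{x-l}{h-l}.
\end{equation}
No level above $i$ fails, so~\eqref{eq:binom} with $x=n-i$ shows that $\binom{n-i}h\in I$. Thus $\binom{n-i}h\in I\cap\kappa_i\mathbb Z$. Intersection distributes over sums of ideals of $\mathbb Z$. Hence $\binom{n-i}h=\sum_{j=r-i}^rc_j$, where $c_j\in I$ and $\binom{js+h}h\mid c_j$. Put $y_j=c_jy$. Property (b) holds because $c_j\in I$, and (c) holds because $D_i=\binom{rs+h}h$ divides $c_r$. By~\eqref{eq:binom} with $x=js+h$, the vector $y_j$ is $(js+h)$-divisible, so (A) gives (a).
\end{proof}

\begin{lemma}\label{lem:balanced}
For large $n$, there is a $T$-free $r$-graph $H_0$ on $[n]$ with $|H_0|\ge s|\sh H_0|-O(n^{i-1})$ such that the complement of $\sh H_0$ satisfies the hypotheses of Lemma~\ref{lem:pack} with $N=O(n^{i-1})$.
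\end{lemma}

\begin{proof}
\emph{Step 1: bricks.} We use signed octahedra, as in~\cite{GJ,Keevash}. For $1\le m\le i$, put
\[
j=r-m,\qquad u=i-m,\qquad \beta=js+j-1.
\]
Then $u+h=j-1$. Let $U=\{x_1<\dots<x_u\}\subseteq\{2,\dots,n\}$ have no two consecutive elements. For $\omega\in\{0,1\}^u$, let $U_\omega=\{x_1-\omega_1,\dots,x_u-\omega_u\}$, and let $\widehat U=\bigcup_\omega U_\omega$. Take $W$ disjoint from $[n]$. Write $X\vee y$ for the vector with entry $y_Y$ at $X\cup Y$, and define the $(j-1)$-vector
\[
z_U=(-1)^ux_1\cdots x_u\sum_\omega(-1)^{|\omega|}\,U_\omega\vee y_j.
\]
In this alternating sum, the contributions to a set missing both $x_l$ and $x_l-1$ cancel. This has two consequences. First, by Lemma~\ref{lem:vectors}(a), $z_U$ is an integer combination of $\beta$-cliques on sets $U_\omega\cup A'$ with $A'\subseteq W$. Second, $z_U(Z)=0$ unless $Z=U_\omega\cup Z'$ with $Z'\subseteq W$, in which case
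\begin{equation}\label{eq:zdeg}
z_U(Z)=(-1)^{u+|\omega|}x_1\cdots x_u\,y_j(Z').
\end{equation}

Write $-z_U$ as such a combination, and reduce the coefficients modulo $Q$ into $[0,Q)$. Fix a large constant $n_0\equiv j-2\pmod{Q^2}$. In the complete $(j-1)$-graph on $n_0$ vertices, every set of size at most $j-2$ has degree divisible by $Q$. By (B), this graph decomposes into $\beta$-cliques. For each clique of our combination, counted with multiplicity, take such a decomposition that contains it and has all its other vertices new. Then discard the original clique.

Call the vertex sets of the remaining cliques \emph{cores}. Call the whole structure, on $\widehat U$, $W$ and the new vertices, a \emph{brick of order $m$}. Its size is bounded in terms of $T$. Two cores share at most $j-2$ vertices, and each core meets $\widehat U$ within a single $U_\omega$. If $P$ is the $(j-1)$-graph formed by all $(j-1)$-subsets of cores, then
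\begin{equation}\label{eq:Pdeg}
P(Z)\equiv z_U(Z)\pmod Q\qquad\text{for }|Z|\le j-2.
\end{equation}

\emph{Step 2: gadgets.} Let $M$ be a large constant, chosen in Step 5. For each $m$, each $U$ and each sequence of $m$ residues modulo $M$, take a copy of the brick. Keep $\widehat U$ fixed, and map the other vertices into $[n]\setminus\widehat U$ by a uniformly random injection, independently for all copies. There are $O(n^u)$ bricks of order $m$.

An $m$-set $R$ \emph{fits} a brick of order $m$ if it is disjoint from the brick, its elements exceed those of $U$, and in increasing order they have the given residues. For each fitting $R$ and each core $B$, the \emph{gadget} $(R,B)$ is the $r$-graph $\{R\cup Y:Y\subseteq B,\ |Y|=j\}$. Its faces containing $R$ are \emph{main} faces, and the others are \emph{side} faces. A gadget has $s$ times as many edges as main faces. There are $O(n^i)$ gadgets. A side face has only $m-1$ vertices outside its brick, so there are $O(n^{i-1})$ distinct side faces.

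\emph{Step 3: divisibility.} Let $\Gamma$ be the $k$-vector counting the main faces of all gadgets, and let $K_n^k$ be the complete $k$-graph on $[n]$. We claim that $K_n^k-\Gamma$ has $O(n^{i-1})$ bad sets. We may ignore the following $O(n^{i-1})$ sets $S$ of size less than $k$:
\begin{itemize}[nosep]
\item those with $|S|<i$;
\item those with fewer than $m$ vertices outside some brick of order $m$, for some $m$;
\item the $i$-sets that contain $1$, or contain two elements differing by at most $2$.
\end{itemize}
Let $S$ be any other set of size less than $k$. A brick contributes to $\Gamma(S)$ only if the part $R$ of $S$ outside the brick fits it, and then it contributes $P(S\setminus R)$. Here $|S\setminus R|\le j-2$, so~\eqref{eq:Pdeg} applies.

If $|S|>i$, every contribution is divisible by $D_{|S|}$, by~\eqref{eq:zdeg} and Lemma~\ref{lem:vectors}(b). Level $|S|$ does not fail, so $S$ is not bad.

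Now let $S=\{v_1<\dots<v_i\}$. Modulo $Q$, a brick of order $m$ contributes only if $S\setminus R=U_\omega$ for some $\omega$. This forces $R=\{v_{u+1},\dots,v_i\}$ and $U=\{v_1+\omega_1,\dots,v_u+\omega_u\}$. For each $\omega$, exactly one brick has this $U$ and the residues of $R$. The set $R$ fits it, because $S$ has at least $m$ vertices outside it. So modulo $Q$ the bricks of order $m$ contribute
\[
y_j(\varnothing)\sum_\omega(-1)^{u+|\omega|}\prod_{l=1}^u(v_l+\omega_l)=y_j(\varnothing)\prod_{l=1}^u\bigl((v_l+1)-v_l\bigr)=y_j(\varnothing).
\]
By Lemma~\ref{lem:vectors}(c), $S$ is not bad. This proves the claim.

\emph{Step 4: removing overlaps.} For a fixed $l$-set $Z$, the expected number of bricks of order $m$ with a core containing $Z$ is $O(n^{u-l})$. Indeed, if $f$ vertices of $Z$ lie outside $\widehat U$, then the others lie in one $U_\omega$. This leaves $O(n^{u-l+f})$ choices for $U$, and the $f$ vertices are hit with probability $O(n^{-f})$.

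Note that $u-j+1=i-k\le-1$. Hence a fixed $k$-set is a main face of $O(n^{u-j+1})=O(1/n)$ gadgets of order $m$ in expectation. It is a side face of $O(n\cdot n^{u-j})=O(1/n)$ such gadgets in expectation. Delete, simultaneously, every gadget $(R,B)$ for which one of the following holds:
\begin{enumerate}[label=(\arabic*),nosep]
\item it shares a face with a gadget of another brick;
\item some $(j-1)$-subset of $B$ lies in a core of another brick of the same order;
\item some $(j-2)$-subset of $B$ lies in cores of more than $n/M$ other bricks of the same order.
\end{enumerate}
Conditional on the position of its own brick, a gadget is deleted with probability $O(1/n)$, by these estimates and Markov's inequality. Fix an outcome in which $O(n^{i-1})$ gadgets are deleted, and let $H_0$ be the union of the rest.

\emph{Step 5: verification.} Gadgets of one brick with different cores share no face, since a face has at least $j-1$ vertices in its core and no other vertex in the brick. By (1), a copy of $T$ in $H_0$ would therefore use only gadgets with a common core. So $H_0$ is $T$-free by Lemma~\ref{lem:join}.

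The main faces of the remaining gadgets are all distinct. Hence $|H_0|\ge s|\sh H_0|-O(n^{i-1})$, and $\sh H_0$ differs from $\Gamma$ in $O(n^{i-1})$ entries. By Step 3, the complement of $\sh H_0$ has $O(n^{i-1})$ bad sets.

Finally, fix a $(k-1)$-set $Z$, and suppose that $Z+v$ is a face of a remaining gadget $(R,B)$ of order $m$. If $v\in R$, then $Z$ contains $j-1$ vertices of $B$. By (2), these determine the brick, and so confine $v$ to $m$ residue classes. If $v\in B$, then $Z$ contains $j-2$ vertices of $B$. By (3), these leave at most $n/M+1$ possible bricks, each of bounded size. So $Z$ lies in at most $Cn/M$ faces of $H_0$, where $C$ does not depend on $M$. Choose $M\ge C/\rho_0$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:upper} shows that the deficit has at least the stated order.

For the other direction, let $H_0$ be given by Lemma~\ref{lem:balanced} in the first case of the theorem, and let $H_0$ be empty in the second case. Let $G$ be the complement of $\sh H_0$. It satisfies the hypotheses of Lemma~\ref{lem:pack} with $N=O(n^{i-1})$ in the first case. In the second case we may take $N=O(n^i)$, because no level above $i$ fails.

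Apply Lemma~\ref{lem:pack}, and add to $H_0$ a complete $r$-graph on the vertex set of each clique in the packing. Each added piece has $b<|V(T)|$ vertices and shares no face with the rest, so the resulting $r$-graph is $T$-free. Each added piece has $(t-1)/r$ times as many edges as faces. The total number of edges is therefore at least
\[
\frac{t-1}r\binom n{r-1}-O(n^{i-1})\qquad\text{or}\qquad\frac{t-1}r\binom n{r-1}-O(n^i)
\]
in the two cases respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Epoch} T.~Adamczewski and T.~F.~Bloom, \emph{FrontierMath Erd\H os}, Epoch AI report, September 2026, Appendix B.4.

\bibitem{FF} P.~Frankl and Z.~F\"uredi, \emph{Exact solution of some Tur\'an-type problems}, J. Combin. Theory Ser. A \textbf{45} (1987), 226--262.

\bibitem{Fred} B.~Frederickson, \emph{Erd\H os--S\'os via random cyclic orderings}, arXiv:2609.21159, 2026.

\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo and D.~Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023), no.~1406; arXiv:1611.06827.

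\bibitem{GJ} J.~E.~Graver and W.~B.~Jurkat, \emph{The module structure of integral designs}, J. Combin. Theory Ser. A \textbf{15} (1973), 75--90.

\bibitem{Keevash} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665, 2014.

\bibitem{KMW} P.~Kuang, D.~Mubayi and Y.~Wang, \emph{Counting labelled copies of tight trees}, arXiv:2612.35997, 2026.

\bibitem{MV} D.~Mubayi and J.~Verstra\"ete, \emph{Kalai's conjecture for tight trees}, arXiv:2609.08012, 2026.

\bibitem{RS} O.~Riordan and A.~Scott, \emph{A short proof of the Erd\H os--S\'os conjecture}, arXiv:2609.15893, 2026.

\bibitem{Wilson} R.~M.~Wilson, \emph{The necessary conditions for $t$-designs are sufficient for something}, Utilitas Math. \textbf{4} (1973), 207--215.

\end{thebibliography}
\end{document}
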